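\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\NN{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\SS{\mathcal{S}}
\def\WW{\mathcal{W}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\odes}{odes}
\DeclareMathOperator{\omaj}{omaj}
\DeclareMathOperator{\Var}{Var}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title[The $q$-triangle of Genocchi and Euler numbers]
{Positivity and real zeros in the $q$-triangle of Genocchi and Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeng and Zhou defined a triangle of polynomials which is bordered by the two
kinds of $q$-Genocchi numbers and refines the $q$-secant numbers. We prove their
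conjecture that its entries have nonnegative coefficients, by interpreting them
through two explicit statistics on alternating permutations. The interpretation
extends to a class of flagged $P$-partitions and skew Young tableaux. We then
show that, for every $q>0$, the row polynomials of the triangle have only real
and simple zeros.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Genocchi numbers} $1,1,3,17,155,\ldots$ and the \emph{median Genocchi
numbers} $1,1,2,8,56,\ldots$ can both be obtained by inverting a matrix of
binomial coefficients~\cite{GV,DZ}. To describe their $q$-analogs, put
$$
[t]=\frac{1-q^t}{1-q},\qquad [n]!=[1][2]\cdots[n],\qquad
(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i),
$$
and $\qb{t}{n}=[t][t-1]\cdots[t-n+1]/[n]!$. Zeng and Zhou~\cite{ZZ} considered
the lower triangular matrices
$$
G_q=\left(\qb{i}{2i-2j}q^{(i-j)(i-j-1)}\right)_{i\ge j\ge1},\qquad
H_q=\left(\qb{2i-j-1}{j-1}\right)_{i\ge j\ge1},
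$$
with inverses $((-1)^{i-j}c_{i,j}(q))$ and $((-1)^{i-j}d_{i,j}(q))$. Their
$q$-Genocchi numbers and $q$-median Genocchi numbers are $G_{2n}(q)=c_{n,1}(q)$
and $H_{2n-1}(q)=d_{n,1}(q)$.

The final theorem of their paper \cite[Theorem 6]{ZZ} concerns the diagonals of
the two inverses. It states that for $n\ge2$ there are polynomials $k_{n,i}(q)$
such that
\begin{align}
\sum_{j\ge0}d_{n+j,j+1}(q)\,x^{j+1}
 &=\frac{\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,n-i}(q)\,x^i}{(x;q)_{2n-1}},\label{eq:d}\\
\sum_{j\ge0}c_{n+j,j+1}(q)\,x^{j+1}
 &=\frac{\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,i}(q)\,x^i}{(x;q)_{2n-1}}.\label{eq:c}
\end{align}
Thus $k_{n,1}(q)=G_{2n}(q)$ and $k_{n,n-1}(q)=H_{2n-1}(q)$. It also states that
\begin{equation}\label{eq:E}
\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,n-i}(q)=E_{2n-2}(q),
\end{equation}
where the \emph{$q$-secant number} $E_{2m}(q)$ enumerates the \emph{up-down}
permutations $\sigma_1<\sigma_2>\sigma_3<\cdots<\sigma_{2m}$ by inversions. At
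$q=1$ one gets a triangle of positive integers due to Dumont and Zeng (see
\cite{DZ} and \cite[Section 6]{ZZ}), whose first rows are shown in
Table~\ref{tab:k}.\footnote{The values of $k_{6,2}(1)$ and $k_{6,5}(1)$ are
misprinted in the arXiv version of~\cite{ZZ}. For instance, \eqref{eq:c} gives
$k_{6,2}(1)=38227-11\cdot2073=15424$.}

\begin{table}[ht]
$$
\begin{array}{c|ccccc|c}
n\setminus i&1&2&3&4&5&E_{2n-2}(1)\\ \hline
2&1&&&&&1\\
3&3&2&&&&5\\
4&17&36&8&&&61\\
5&155&678&496&56&&1385\\
6&2073&15424&23576&8840&608&50521
\end{array}
$$
\caption{The numbers $k_{n,i}(1)$}\label{tab:k}
\end{table}

Zeng and Zhou conjectured that $k_{n,i}(q)$ has nonnegative integer
coefficients, and asked for a combinatorial interpretation. Our first aim is to
settle both points. We prove (Theorem~\ref{thm:main}) that
$$
k_{n,n-1-d}(q)=\sum_w q^{\omaj w-d(d+1)},
$$
with all exponents nonnegative. Here $w$ runs over the inverses of up-down
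permutations of length $2n-2$ such that $w$ has exactly $d$ descents onto an odd
letter, and $\omaj w$ is the sum of the positions of these descents plus the
number of inversions whose smaller letter is even. Our second aim is to locate
the zeros of the numerators in \eqref{eq:d} and \eqref{eq:c}. For every $q>0$
they are real and simple, and the ratio of two consecutive nonzero ones exceeds
$\max(q,1/q)$ (Theorem~\ref{thm:zeros}). In particular the rows of
Table~\ref{tab:k} are log-concave. We also show that they are asymptotically
normal. To our knowledge Theorem~\ref{thm:zeros} is new even for $q=1$.

Several of our tools have a history. Assaf and Bergeron~\cite{AB}, and then
Nadeau and Tewari~\cite{NT}, studied flagged versions of Stanley's
$P$-partitions~\cite{St} by splitting them along linear extensions. That
splitting does not give the positivity needed here, and we precede it by a change
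of coordinates. Mixtures of the major index and the inversion number go back to
Kadell~\cite{Kad} (see also Kasraoui~\cite{Kas}), and descents were classified by
parity in~\cite{KR}. Over the whole symmetric group, such statistics are known to
satisfy product identities related to the $q$-hit numbers of Garsia and
Remmel~\cite{GR}, and to give real-rooted polynomials; see~\cite{Gr}. Recently
Alexandersson~\cite{Al} (see also Torres~\cite{To}) proved the real-rootedness of
the zig-zag Eulerian polynomials, which form a different refinement of the Euler
numbers.

The plan is the following. In Section~2 we recall the model of truncated pistols
and deduce an inequality from it. In Section~3 we enumerate flagged
$P$-partitions, and in Section~4 we apply the result to alternating permutations
and prove the conjecture. In Section~5 we extend the diagonals of $H_q^{-1}$ to
real indices and find all their zeros. Section~6 transfers this information to
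the rows of the triangle. Identities \eqref{eq:d}--\eqref{eq:E} are not assumed:
they are obtained again along the way.

\section{Truncated pistols}

For $k\ge l\ge1$, let $\SS_{k,l}$ be the set of integer sequences
$z=(x_l,y_l,\ldots,x_{k-1},y_{k-1})$ such that
$$
0\le y_i\le x_i\le i-1\quad(l\le i<k),\qquad y_i<x_{i+1}\quad(l\le i<k-1).
$$
The set $\SS_{k,k}$ consists of the empty sequence. Up to a shift of the values,
these are the truncations of the strict alternating pistols of Dumont and
Viennot~\cite{DV}. We write $|z|$ for the sum of the entries of a sequence $z$,
and all sequences are counted with the weight $q^{|z|}$. The next result is
\cite[Proposition 5]{ZZ}; we include a short proof.

\begin{prop}\label{prop:pistol}
For $k\ge l\ge1$ we have $d_{k,l}(q)=\sum_{z\in\SS_{k,l}}q^{|z|}$.
\end{prop}

\begin{proof}
Denote the sum by $\tilde d_{k,l}$, and let $k>l$. The entry $(H_q)_{k,i}$ counts
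the sequences $i-1\ge x_i\ge y_i\ge\cdots\ge x_{k-1}\ge y_{k-1}\ge0$. For
$l\le i<k$, let $U_i$ count the sequences with $(x_l,\ldots,y_i)\in\SS_{i+1,l}$
and $y_i\ge x_{i+1}\ge\cdots\ge y_{k-1}\ge0$, and put $U_{l-1}=U_k=0$.
Concatenating, and separating the cases $y_{i-1}<x_i$ and $y_{i-1}\ge x_i$, we get
$(H_q)_{k,i}\,\tilde d_{i,l}=U_i+U_{i-1}$ for $l\le i\le k$. Hence
$\sum_{i=l}^k(H_q)_{k,i}(-1)^{i-l}\tilde d_{i,l}=0$. As $\tilde d_{l,l}=1$, the
result follows.
\end{proof}

The following consequence will be used in Section~5.

\begin{lem}\label{lem:alt}
Let $q>0$, and let $\beta_1,\beta_2,\ldots$ be positive numbers whose differences
$\delta_i=\beta_i-\beta_{i+1}$ satisfy $0<\delta_{i+1}<q\,\delta_i$ for all
$i\ge1$. Then for every $s\ge1$,
$$
\sum_{i=1}^s(-1)^{i-1}d_{s,i}(q)\,\beta_i>0 .
$$
\end{lem}

\begin{proof}
We may suppose $s\ge2$. Let $e_i$ count the elements of $\SS_{s,i}$ that do not
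begin with $0$, so that $e_1=0$ and $e_s=1$, and put $e_{s+1}=0$. An element of
$\SS_{s,i}$ that begins with $0$ consists of $(0,0)$ followed by an arbitrary
sequence counted by $e_{i+1}$. Therefore $d_{s,i}(q)=e_i+e_{i+1}$, and our sum
equals
$$
\sum_{i=2}^s(-1)^ie_i\,\delta_{i-1}.
$$
For $2\le i<s$, writing $(1,0)$ in front of a sequence counted by $e_{i+1}$ gives
one counted by $e_i$. So $e_i\ge qe_{i+1}>0$, and
$e_{i+1}\delta_i<qe_{i+1}\delta_{i-1}\le e_i\delta_{i-1}$. The alternating sum
thus starts with a positive term, and its terms decrease strictly in absolute
value.
\end{proof}

\section{Flagged $P$-partitions}

For $z\in\NN^N$, let $w(z)\in S_N$ be the word which lists the letters
$u=1,\ldots,N$ by decreasing values of $z_u$, letters of equal value being listed
in increasing order. Let $P$ be a partial order $\prec$ on $\{1,\ldots,N\}$, and
let $\LL(P)$ be the set of permutations in which $u$ is to the left of $v$
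whenever $u\prec v$. The sequence $z$ is a \emph{$P$-partition} if
$w(z)\in\LL(P)$. Equivalently, whenever $v$ covers $u$ we have $z_u\ge z_v$, with
strict inequality if $u>v$.

Fix a set $M\subseteq\{2,\ldots,N\}$ and put $a_u=\#\{e\in M: e\le u\}$. For
$j\ge0$ let
$$
B_j=\{z\in\NN^N:\ z_u\le j+a_u\text{ for all }u\},
$$
and let $\Omega_j(q)$ be the sum of $q^{|z|}$ over the $P$-partitions in $B_j$.
We call $M$ \emph{admissible} for $P$ if, whenever $v$ covers $u$, every $e\in M$
with $\min(u,v)<e<\max(u,v)$ satisfies $e\prec v$. For $w\in S_N$ define
\begin{align*}
\Des_Mw&=\{i:\ w_i>w_{i+1},\ w_{i+1}\notin M\},\\
\des_Mw&=\#\Des_Mw-\chi(w_1\in M),\\
\maj_Mw&=\sum_{i\in\Des_Mw}i+\#\{(i,k):\ i<k,\ w_i>w_k,\ w_k\in M\},
\end{align*}
where $\chi$ is $1$ if its argument is true and $0$ otherwise. If $w_1\in M$,
then there is a descent onto the letter $1\notin M$. So $\des_Mw\ge0$ in all cases.

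We remove the flag by a partial version of the decoding of an inversion table.
Given $z\in B_j$, start from the empty sequence $f^{(0)}$. At step
$k=1,\ldots,N$, obtain $f^{(k)}$ from $f^{(k-1)}$ as follows:
\begin{itemize}
\item if $k\in M$, \emph{raise} by $1$ every entry which is at least $z_k$;
\item then, in all cases, append $z_k$.
\end{itemize}
Put $\varphi(z)=f^{(N)}$. For example, if $M=\{2,4,6\}$ and $z=102231$, the
successive sequences are $1$, $20$, $202$, $3032$, $30323$ and
$\varphi(z)=404341$. Here $w(\varphi(z))=135462$, whereas $w(z)=534162$.

\begin{lem}\label{lem:phi}
The map $\varphi$ is a bijection from $B_j$ onto the set $F_j$ of sequences
$f\in\{0,\ldots,j+\#M\}^N$ such that $f_e\ne f_u$ whenever $e\in M$ and $u<e$.
If $f=\varphi(z)$, then
\begin{equation}\label{eq:weight}
|f|-|z|=\#\{(u,e):\ u<e,\ e\in M,\ u\text{ is to the left of }e\text{ in }w(f)\}.
\end{equation}
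If $M$ is admissible, then $z$ is a $P$-partition if and only if $f$ is one.
\end{lem}

\begin{proof}
For $k\in M$, the raising at step $k$ applies to all entries the increasing
bijection from $\{0,\ldots,j+a_{k-1}\}$ onto $\{0,\ldots,j+a_k\}\setminus\{z_k\}$.
The first assertion follows by induction on the number of steps. Since no step
changes the comparison between two entries already written, we have for $u<v$:
\begin{equation}\label{eq:left}
u\text{ is to the left of }v\text{ in }w(f)\iff f^{(v-1)}_u\ge z_v .
\end{equation}
For $v\in M$ this is the condition for entry $u$ to be raised at step $v$, which
proves \eqref{eq:weight}. Note also that $f^{(v-1)}_u\ge z_u$, and that
\begin{equation}\label{eq:still}
f_u^{(v-1)}=z_u\quad\text{if } z_e>z_u\text{ for all }e\in M\text{ with }u<e<v.
\end{equation}

Now let $M$ be admissible, let $b<c$ be two integers one of which covers the
other in $P$, and put $I=\{e\in M: b<e<c\}$.

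Suppose that $z$ is a $P$-partition. If $b\prec c$, then
$f_b^{(c-1)}\ge z_b\ge z_c$. If $c\prec b$, every $e\in I$ satisfies $e\prec b$,
hence $z_e>z_b$, and \eqref{eq:still} gives $f_b^{(c-1)}=z_b<z_c$. In both cases
\eqref{eq:left} shows that $b$ and $c$ are correctly ordered in $w(f)$.

Suppose that $f$ is a $P$-partition. If $c\prec b$, then $z_c>f_b^{(c-1)}\ge z_b$.
If $b\prec c$, all elements of $I\cup\{b\}$ are to the left of $c$ in $w(f)$. We
claim that $z_u\ge z_c$ for all $u\in I\cup\{b\}$. Otherwise take the largest $u$
in this set with $z_u<z_c$. Every $e\in M$ with $u<e<c$ has $z_e\ge z_c>z_u$, so
$f_u^{(c-1)}=z_u<z_c$ by \eqref{eq:still}, contrary to \eqref{eq:left}. In
particular $z_b\ge z_c$. Thus $z$ is a $P$-partition.
\end{proof}

\begin{thm}\label{thm:P}
If $M$ is admissible for $P$, then
$$
\sum_{j\ge0}\Omega_j(q)\,x^j=
\frac{\sum_{w\in\LL(P)}x^{\des_Mw}\,q^{\maj_Mw}}{(x;q)_{N+1}}.
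$$
\end{thm}

\begin{proof}
Fix $w\in\LL(P)$ and put $d=\des_Mw$. In $w(f)$ the letters of a given value form
an increasing block, and the condition defining $F_j$ says that a letter of $M$
must be first in its block. So the $f\in F_j$ with $w(f)=w$ are the solutions of
$$
j+\#M\ge f_{w_1}\ge f_{w_2}\ge\cdots\ge f_{w_N}\ge0
$$
such that $f_{w_i}>f_{w_{i+1}}$ for all $i$ in the disjoint union
$$
T=\Des_Mw\ \cup\ \{i\ge1:\ w_{i+1}\in M\}.
$$
We have $\#T=\#M+d$. Subtracting $\#\{i\in T: i\ge k\}$ from each $f_{w_k}$ turns
these solutions into the partitions with at most $N$ parts, each at most $j-d$.
Their total weight is therefore $q^{\tau}\qb{j-d+N}{N}$, where
$\tau=\sum_{i\in T}i$, and there are none if $j<d$.

A letter $e\in M$ contributes to $\tau$ the number of letters to its left. By
\eqref{eq:weight}, passing from $|f|$ to $|z|$ removes those which are smaller
than $e$, and so changes $\tau$ into $\maj_Mw$. It remains to apply
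Lemma~\ref{lem:phi} and the identity
$\sum_{j\ge d}\qb{j-d+N}{N}x^j=x^d/(x;q)_{N+1}$.
\end{proof}

The case $M=\emptyset$ is Stanley's theorem~\cite{St}. Admissibility cannot be
dropped: if $N=3$, $M=\{2,3\}$ and the only relation is $3\prec1$, then
$\Omega_j(1)=(j+1)(j+2)(j+4)/2$, and the numerator is $4-x$.

\begin{cor}\label{cor:skew}
Let $\lambda/\mu$ be a skew shape with $N$ cells and no empty row. Let $b_1=0$
and $b_{i+1}-b_i\in\{0,1\}$ for all $i$. Let $s_j(q)$ enumerate, by the sum of
their entries, the semistandard tableaux of shape $\lambda/\mu$ whose entries in
row $i$ belong to $\{0,\ldots,j+b_i\}$. Then
$(x;q)_{N+1}\sum_{j\ge0}s_j(q)x^j$ is a polynomial in $x$ and $q$ with
nonnegative integer coefficients.
\end{cor}

\begin{proof}
Number the cells row by row from the top, each row from right to left. Let $P$ be
the order in which a cell is covered by its left and upper neighbours, so that the
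$P$-partitions are the semistandard tableaux. Let $M$ consist of the rightmost
cells of the rows $i\ge2$ with $b_i>b_{i-1}$. Then $s_j(q)=\Omega_j(q)$.
Horizontal neighbours have consecutive numbers. If $v$ is the upper neighbour of
$u$, an element $e\in M$ with $v<e<u$ must be the rightmost cell in the row of
$u$, and then $e\prec u\prec v$. So $M$ is admissible.
\end{proof}

Here the flag cannot be allowed to jump by $2$. Two unrelated cells with bounds
$j$ and $j+2$ give $\sum_j(j+1)(j+3)x^j=(3-x)/(1-x)^3$.

\section{Alternating permutations}

Let $\WW_{2m}$ be the set of inverses of the up-down permutations in $S_{2m}$.
Thus $w\in\WW_{2m}$ if and only if each even letter $2i$ is to the right of
$2i-1$ and, for $i<m$, of $2i+1$. In particular $w_1$ is odd. An \emph{odd
descent} of $w$ is an index $i$ such that $w_i>w_{i+1}$ and the letter $w_{i+1}$
is odd. Let $\odes w$ be the number of odd descents, and let
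$$
\omaj w=\sum_{i\text{ odd descent}}i
+\#\{(i,k):\ i<k,\ w_i>w_k,\ w_k\text{ even}\}.
$$

\begin{lem}\label{lem:low}
If $w\in\WW_{2m}$ and $\odes w=d$, then $d\le m-1$ and $\omaj w\ge d(d+1)$.
\end{lem}

\begin{proof}
Let $V$ be the set of letters $w_{i+1}$, where $i$ is an odd descent. As $2m$ is
to the right of $2m-1$, we have $2m-1\notin V$, so $d\le m-1$. The statistic
$\omaj w$ counts the pairs of letters $(u,v)$, with $u$ to the left of $v$, such
that either $v\in V$, or $v$ is even and $u>v$. We exhibit $d(d+1)$ such pairs.

For $v\in V$, let $t_v$ be the first letter of the maximal decreasing factor of
$w$ containing $v$. Since $v+1$ is to the right of $v$, we have $t_v>v+1$. Take
the pairs $(w_1,v)$ and $(t_v,v+1)$.

For $u,v\in V$ with $u$ to the left of $v$, take the pair $(u,v)$. If $u+1$ is to
the left of $v$, take also $(u+1,v)$. Otherwise $u+1$ and $v+1$ are both to the
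right of $v$, and we take $(\max(u,v),\min(u,v)+1)$.

The letter $w_1$ is odd, and neither $w_1$ nor any $t_v$ belongs to $V$. Hence
these $2d+2\binom d2$ pairs are distinct.
\end{proof}

We can now prove the conjecture of Zeng and Zhou.

\begin{thm}\label{thm:main}
For $n\ge2$, identity \eqref{eq:d} holds with
$$
k_{n,i}(q)=\sum_{\substack{w\in\WW_{2n-2}\\ \odes w=n-1-i}}
q^{\omaj w-(n-i)(n-i-1)}\qquad(1\le i\le n-1).
$$
Each $k_{n,i}(q)$ is a polynomial with nonnegative integer coefficients.
\end{thm}

\begin{proof}
Take $N=2n-2$, let $P$ be the order in which $2i$ covers $2i-1$ and $2i+1$ (when
the latter exists), and let $M$ be the set of even letters. Then
$\LL(P)=\WW_{2n-2}$, and on this set $\des_M=\odes$ and $\maj_M=\omaj$. The set
$M$ is admissible because all covers join consecutive integers. The
$P$-partitions in $B_j$ are the sequences with
$$
z_1\ge z_2<z_3\ge z_4<\cdots\ge z_{N},\qquad z_{2i-1}\le j+i-1,
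$$
the bound on $z_{2i}$ being automatic. They form the set $\SS_{n+j,j+1}$. By
Proposition~\ref{prop:pistol} and Theorem~\ref{thm:P},
$$
\sum_{j\ge0}d_{n+j,j+1}(q)\,x^j=
\frac{\sum_{w\in\WW_{2n-2}}x^{\odes w}q^{\omaj w}}{(x;q)_{2n-1}} .
$$
Lemma~\ref{lem:low} shows that the numerator has degree at most $n-2$ in $x$, and
that the exponents in the statement are nonnegative.
\end{proof}

For example, Table~\ref{tab:w} gives $k_{3,2}(q)=q+q^2$ and $k_{3,1}(q)=1+q+q^2$.

\begin{table}[ht]
$$
\begin{array}{c|ccccc}
w&1324&1342&3124&3142&3412\\ \hline
\odes w&0&0&1&1&1\\
\omaj w&1&2&2&3&4
\end{array}
$$
\caption{The two statistics on $\WW_4$}\label{tab:w}
\end{table}

The extreme cases give models for both kinds of $q$-Genocchi numbers inside the
same set $\WW_{2n-2}$. The polynomial $H_{2n-1}(q)$ comes from the words without
odd descent, and $G_{2n}(q)$ from those in which each of $1,3,\ldots,2n-5$
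immediately follows a larger letter. The use of $\varphi$ is essential: for $n=4$
and $q=1$, the pistols $z$ with $w(z)=513246$ contribute $2x-x^2$ to the numerator
in the last display.

To recover the inversion number, we apply Foata's transformation~\cite{Fo,FS} at
the odd letters only. Let $v$ be a word of distinct letters, not containing the
letter $a$. If the last letter of $v$ is larger (resp.\ smaller) than $a$, cut $v$
after each letter larger (resp.\ smaller) than $a$. Moving the last letter of each
block to the front of that block gives a word $\gamma_a(v)$. The empty word is
fixed by $\gamma_a$ and by $\Phi$, where $\Phi$ is defined recursively by
$$
\Phi(va)=\begin{cases}\Phi(v)\,a&\text{if $a$ is even},\\
\gamma_a(\Phi(v))\,a&\text{if $a$ is odd}.\end{cases}
$$

\begin{prop}\label{prop:foata}
The map $\Phi$ permutes $\WW_{2m}$, and $\inv\Phi(w)=\omaj w$. Consequently
$$
q^{i(i-1)}k_{n,n-i}(q)=\sum_\sigma q^{\inv\sigma},
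$$
where $\sigma$ runs over the up-down permutations in $S_{2n-2}$ with
$\odes\Phi^{-1}(\sigma^{-1})=i-1$.
\end{prop}

\begin{proof}
The first letter of $\gamma_a(v)$ and the last letter of $v$ lie on the same side
of $a$. So the blocks can be read off from $\gamma_a(v)$, and $\gamma_a$ and
$\Phi$ are injective. The map $\gamma_a$ only exchanges letters on opposite sides
of $a$, and these are never consecutive integers. Hence $\Phi$ preserves the
relative position of $u$ and $u+1$ for every $u$, and permutes $\WW_{2m}$.

Let $v$ have $r$ letters smaller and $s$ letters larger than $a$. Appending $a$
creates $s$ inversions. The map $\gamma_a$ creates $r$ inversions if the last
letter of $v$ exceeds $a$, and destroys $s$ inversions otherwise. So
$\inv(\gamma_a(v)a)-\inv v$ is the length of $v$ in the first case and $0$ in the
second. As $\Phi$ preserves the last letter, $\inv\Phi(w)=\omaj w$ follows by
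induction on the length. We conclude by Theorem~\ref{thm:main}, since
$\inv\sigma=\inv\sigma^{-1}$.
\end{proof}

Thus \eqref{eq:E} reflects a partition of the up-down permutations into $n-1$
classes.

\section{Extension to real indices}

From now on $q$ is a positive real number, with $[t]=t$ if $q=1$. For real $t$
and $k\ge0$ put
$$
\eta_k(t)=\frac{[t][t+1]\cdots[t+2k-1]}{[2k]!}.
$$
Let $A(t)$ be the lower unitriangular matrix with entries $\eta_{i-j}(j+t)$, where
$i\ge j$ range over all of $\Z$. The entries of $A(t)^{-1}$ are
$(-1)^{i-j}D_{i-j}(j+t)$, where $D_0=1$ and
$$
D_m(t)=\sum_{0=s_0<s_1<\cdots<s_p=m}(-1)^{m-p}
\prod_{\nu=1}^p\eta_{s_\nu-s_{\nu-1}}(t+s_{\nu-1}).
$$
Since $[t+a]=q^a([t]-[-a])$, the function $D_m(t)$ is a polynomial in $[t]$ of
degree at most $2m$. The block of $A(0)$ with positive indices is $H_q$, so
$D_m(l)=d_{l+m,l}(q)$ for all integers $l\ge1$.

For $0\le d<m$ we have $\sum_{l\ge1}\eta_m(l-d)x^l=x^{d+1}/(x;q)_{2m+1}$.
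Therefore Theorem~\ref{thm:main} gives, for $m\ge1$,
\begin{equation}\label{eq:exp}
D_m(t)=\sum_{d=0}^{m-1}q^{d(d+1)}k_{m+1,m-d}(q)\,\eta_m(t-d),
\end{equation}
first for positive integers $t$, and hence for all $t$. Each $\eta_m(t-d)$ in this
sum contains the factors $[t],[t+1],\ldots,[t+m]$, and is nonnegative at every
integer. Thus for $m\ge1$,
\begin{equation}\label{eq:van}
D_m(0)=D_m(-1)=\cdots=D_m(-m)=0,\qquad D_m(l)\ge0\quad(l\in\Z).
\end{equation}

Let us check that the polynomials of Theorem~\ref{thm:main} also satisfy
\eqref{eq:c}. From $[-y]=-q^{-y}[y]$ we get
\begin{equation}\label{eq:refl}
\eta_k(-y)=q^{k(2k-1-2y)}\,\eta_k(y-2k+1).
\end{equation}
Hence $A(0)_{-j,-i}=q^{j^2-i^2}(G_q)_{i,j}$ for $i\ge j\ge1$, and by inversion
$D_{i-j}(-i)=q^{j^2-i^2}c_{i,j}(q)$. Put $t=-l-m$ and $e=m-1-d$ in \eqref{eq:exp}.
Using \eqref{eq:refl} and
\begin{equation}\label{eq:de}
e(e+1)=d(d+1)+m(m-1)-2md,
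\end{equation}
we find $c_{l+m,l}(q)=\sum_{e=0}^{m-1}q^{e(e+1)}k_{m+1,e+1}(q)\,\eta_m(l-e)$ for
$l\ge1$, which is \eqref{eq:c}.

The remaining zeros of $D_m$ are forced by the fact that its slope has the same
sign at $m$ consecutive integer zeros.

\begin{prop}\label{prop:der}
For $q>0$ and integers $0\le r<m$ we have $D_m'(-r)>0$.
\end{prop}

\begin{proof}
Put $s=m-r\ge1$. Take the entry $(s,-r)$ of the identity
$(A^{-1})'=-A^{-1}A'A^{-1}$ at $t=0$; only the indices between $-r$ and $s$ are
involved. We obtain
$$
D_m'(-r)=\sum_{-r\le-j<i\le s}(-1)^{i+j-1}
D_{s-i}(i)\,\eta_{i+j}'(-j)\,D_{r-j}(-r).
$$
By \eqref{eq:van}, the terms with $i\le0$ or $j<0$ vanish. For $i\ge1$ and
$j\ge0$, exactly one factor of $\eta_{i+j}(t)$ vanishes at $t=-j$. Let $\kappa>0$
be the derivative of $[t]$ at $t=0$. Then
$$
\eta_{i+j}'(-j)=\kappa\,(-1)^jq^{-\binom{j+1}2}[j]!\;\beta_i^{(j)},\qquad
\beta_i^{(j)}=\prod_{a=j}^{2j}\frac1{[2i+a]},
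$$
and consequently
\begin{equation}\label{eq:der}
D_m'(-r)=\kappa\sum_{j=0}^rq^{-\binom{j+1}2}[j]!\,D_{r-j}(-r)
\sum_{i=1}^s(-1)^{i-1}d_{s,i}(q)\,\beta_i^{(j)}.
\end{equation}
The numbers $D_{r-j}(-r)$ are nonnegative, and the one with $j=r$ equals $1$. So
it suffices to check, for each $j$, that the differences
$\delta_i=\beta_i^{(j)}-\beta_{i+1}^{(j)}$ satisfy the hypothesis of
Lemma~\ref{lem:alt}.

If $q<1$, expand each factor $1/[2i+a]$ in a geometric series. This gives
$\beta_i^{(j)}=\sum_{\nu\ge0}b_\nu q^{2i\nu}$, with $b_\nu>0$ independent of $i$.
Hence $\delta_i=\sum_{\nu\ge1}b_\nu(1-q^{2\nu})q^{2i\nu}$, and
$0<\delta_{i+1}\le q^2\delta_i<q\delta_i$.

If $q\ge1$, then for $y>0$ the function $1/[y]$ equals $1/y$ or
$(q-1)\sum_{\nu\ge1}q^{-\nu y}$. It is positive, with negative first derivative
and positive second derivative. These three properties pass to products, so
$\beta_i^{(j)}$ is a strictly decreasing and strictly convex function of $i$.
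Hence $0<\delta_{i+1}<\delta_i\le q\delta_i$.
\end{proof}

\begin{thm}\label{thm:fact}
Let $q>0$ and $m\ge1$. There are real numbers $C>0$ and
$\theta_1,\ldots,\theta_{m-1}$, depending on $m$ and $q$, such that
$r-1<\theta_r<r$ and
$$
D_m(t)=C\,\prod_{r=0}^m[t+r]\,\prod_{r=1}^{m-1}[t+\theta_r].
$$
\end{thm}

\begin{proof}
Let $1\le r\le m-1$. By \eqref{eq:van} and Proposition~\ref{prop:der}, the
function $D_m$ is positive just to the right of $-r$ and negative just to the left
of $-r+1$. So it has a zero $-\theta_r$ between these points. With \eqref{eq:van}
this makes $2m$ distinct zeros. The map $t\mapsto[t]$ is injective and $D_m$ has
degree at most $2m$ in $[t]$, whence the factorization. Finally $C>0$ because
$D_m'(0)>0$.
\end{proof}

For example,
$$
D_2(t)=\frac{[t][t+1][t+2]}{[4]!}\bigl(q[2][t+3]+q^2[3][t-1]\bigr),
$$
and the last factor equals $q^2[3]$ at $t=0$ and $-[2]$ at $t=-1$.

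\section{Zeros of the rows of the triangle}

Put $Q=\max(q,1/q)$. Call a real polynomial $R$ of degree $p\ge0$
\emph{separated} if $R(0)>0$ and its zeros are negative numbers
$-\rho_1,\ldots,-\rho_p$ with $\rho_{i+1}>Q\rho_i$ for $1\le i<p$. The next lemma
is a $q$-version of a classical use of Rolle's theorem; for $q=1$ compare
Brenti~\cite[Chapter 4]{Br}.

\begin{lem}\label{lem:rolle}
Suppose that $\sum_{j\ge0}u_jx^j=R(x)/(x;q)_L$, where $R$ is separated of degree
$p$, and let $0<\alpha<L-p$. Then
$\sum_{j\ge0}[j+\alpha]u_jx^j=\tilde R(x)/(x;q)_{L+1}$, where $\tilde R$ is
separated of degree $p+1$.
\end{lem}

\begin{proof}
Denote the two series by $F$ and $\tilde F$. Then $\tilde F=\alpha F+xF'$ if
$q=1$, and $\tilde F(x)=(F(x)-q^\alpha F(qx))/(1-q)$ otherwise. So $\tilde R$ is a
polynomial of degree at most $p+1$, and $\tilde R(0)=[\alpha]R(0)>0$. Regard $F$
and $\tilde F$ as rational functions; they have no negative poles. Put
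$\phi(y)=y^\alpha F(-y)$ for $y>0$, and $\rho_0=0$, $\rho_{p+1}=\infty$. For
$0\le i\le p$, the function $(-1)^i\phi$ is positive on $(\rho_i,\rho_{i+1})$ and
tends to $0$ at both ends.

If $q=1$, then $y\phi'(y)=y^\alpha\tilde F(-y)$, and Rolle's theorem gives a zero
of $\tilde R(-y)$ in each of these $p+1$ intervals.

If $q\ne1$, consider the continuous function $\phi(Qy)/\phi(y)$ on the nonempty
interval $(\rho_i,\rho_{i+1}/Q)$. At the left end it tends to $+\infty$ if $i>0$,
and to $Q^\alpha>1$ if $i=0$. At the right end it tends to $0$ if $i<p$, and to
$Q^{\alpha+p-L}<1$ if $i=p$. So it equals $1$ at some point $y_i$, and
$Qy_i<\rho_{i+1}<y_{i+1}$ for $i<p$. Now
$$
\phi(y)-\phi(qy)=(1-q)\,y^\alpha\tilde F(-y).
$$
Hence $\tilde R$ vanishes at $-y_0,\ldots,-y_p$ if $q>1$, and at
$-Qy_0,\ldots,-Qy_p$ if $q<1$.
\end{proof}

\begin{thm}\label{thm:zeros}
For every $n\ge2$ and every $q>0$, each of the polynomials
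$$
\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,n-i}(q)\,x^{i-1}\qquad\text{and}\qquad
\sum_{i=1}^{n-1}q^{i(i-1)}k_{n,i}(q)\,x^{i-1}
$$
has $n-2$ simple negative zeros $-\rho_1>\cdots>-\rho_{n-2}$, and these satisfy
$\rho_{i+1}/\rho_i>\max(q,1/q)$.
\end{thm}

\begin{proof}
Put $m=n-1$, take $C$ and $\theta_r$ from Theorem~\ref{thm:fact}, and start from
$$
\sum_{j\ge0}C\,[j+1][j+2]\cdots[j+m+1]\,x^j=\frac{C\,[m+1]!}{(x;q)_{m+2}} .
$$
Apply Lemma~\ref{lem:rolle} successively with
$\alpha=1+\theta_1,\ldots,1+\theta_{m-1}$. This is allowed, since $0<\alpha<m$
while $L-p$ remains equal to $m+2$. We arrive at
$\sum_{j\ge0}D_m(j+1)x^j=R(x)/(x;q)_{2m+1}$, with $R$ separated of degree $m-1$.
By \eqref{eq:d}, $R$ is the first polynomial of the statement. By \eqref{eq:de},
the second one is $q^{m(m-1)}x^{m-1}R(q^{-2m}/x)$, which is separated as well.
\end{proof}

Newton's inequalities now give the following.

\begin{cor}
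For $q>0$ and $2\le i\le n-2$ we have
$$
k_{n,i}(q)^2>q^2\,\frac{i(n-i)}{(i-1)(n-i-1)}\;k_{n,i-1}(q)\,k_{n,i+1}(q).
$$
In particular the rows of Table~\ref{tab:k} are strictly log-concave, hence
unimodal.
\end{cor}

The position of the $\theta_r$ also determines the limiting shape of these rows.

\begin{cor}
Let $X_m$ be the number of odd descents of a uniformly random element of
$\WW_{2m}$. As $m\to\infty$, the variable $X_m$ is asymptotically normal, with
mean $m/2+O(1)$ and variance $m/8+O(1)$.
\end{cor}

\begin{proof}
Take $q=1$ and $N=2m$, and let
$Z=\{0,1,\ldots,m,\theta_1,\ldots,\theta_{m-1}\}$. Dividing \eqref{eq:exp} by its
leading coefficient, we get
$$
\prod_{a\in Z}(t+a)=\mathbb E\prod_{i=0}^{N-1}(t-X_m+i).
$$
Let $\bar a$ and $v$ be the mean and the variance of the $N$ elements of $Z$. By
Theorem~\ref{thm:fact}, $\bar a=m/2+O(1)$ and $v=m^2/12+O(m)$. Comparing the
coefficients of $t^{N-1}$ and $t^{N-2}$ gives
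$$
\mathbb E X_m=\frac{N-1}2-\bar a,\qquad (N-1)\Var X_m=\frac{N^2-1}{12}-v,
$$
whence the two estimates. We finish as in Harper~\cite{Ha}. By
Theorem~\ref{thm:zeros}, $X_m$ is distributed as a sum of independent Bernoulli
variables. Its variance tends to infinity, so Lyapunov's central limit theorem
applies.
\end{proof}

To illustrate, for $n=4$ and $q=1$ we have
$$
D_3(t)=\frac{t(t+1)(t+2)(t+3)(61t^2+129t+50)}{720},
$$
so that $\theta_1\approx0.51$ and $\theta_2\approx1.60$. The row polynomial
$8+36x+17x^2$ has zeros close to $-0.25$ and $-1.87$, and the zero of the
preceding one, $2+3x$, lies between them. We do not know whether the zeros of two
consecutive rows always interlace.

\end{document}
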